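\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\gt{\mathfrak{g}}
\def\at{\mathfrak{a}}
\def\bA{\mathbb{A}}
\def\bH{\mathbb{H}}
\def\MV{\mathcal{V}}
\def\MX{\mathcal{X}}
\def\ME{\mathcal{E}}
\def\Rc{\check{R}}
\def\Kt{\widetilde{K}}
\def\vac{\emptyset}
\def\ve{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\qg}{U_{q,t}(\ddot{gl}_1)}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[]{The free energy of the Fock chain of the quantum toroidal algebra $\qg$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fock $R$-matrix of the quantum toroidal algebra $\qg$ defines an integrable chain with a partition on every site. We show that its Hamiltonian is self-adjoint and non-negative in a natural range of $q$ and $t$. In this range we compute its free energy in the thermodynamic limit, at every temperature and density. The answer is the unique solution of a new system of thermodynamic Bethe ansatz equations. It is analytic, and at high density it is governed by a dilogarithm. The proof assumes neither the completeness of the Bethe ansatz nor the string hypothesis.
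\end{abstract}

\maketitle

\section{Introduction}

The quantum toroidal algebra $\gt=\qg$ acts on the bosonic Fock space \cite{Miki,FHHSY,FT}, and its universal $R$-matrix turns a tensor product of Fock spaces into an integrable chain. Feigin, Jimbo, Miwa and Mukhin introduced this chain and expressed the eigenvalues of its transfer matrices through solutions of Bethe equations \cite{FJMM15,FJMM17}. The $R$-matrix itself is a deformation of the instanton $R$-matrix \cite{MO,FHMZ}. Garbali and de Gier, with the chain as their motivation, obtained a recursion for its entries \cite{GdG}, and Garbali and Negu\c{t} then found explicit formulas \cite{GN}.

These results concern finitely many sites and finitely many quanta. They leave open the basic question of statistical mechanics, which is the behaviour of the model when both numbers grow at a fixed ratio. In this paper we answer that question by computing the free energy exactly.

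\subsection{The FJMM model}
We put $q_1=1/(qt)$, $q_2=q^2$ and $q_3=t/q$ as in \cite{GdG}. Throughout we assume that
\begin{equation}\label{regime}
0<q<1,\qquad\text{and either}\quad t\in\mathbb{R},\ q<|t|<q^{-1},\quad\text{or}\quad |t|=1 .
\end{equation}
We also make the usual genericity assumption: $q^at^b=1$ for integers $a,b$ only if $a=b=0$. Then $|q_1|,|q_3|>1$, and
\[
\nu_m:=q^m+q^{-m}-t^m-t^{-m}>0\qquad (m\neq0).
\]
Each site carries the Fock space $F$ of the Heisenberg algebra $[a_r,a_{-s}]=\delta_{r,s}\nu_r/r$, $r,s>0$. We give $F$ the scalar product with $a_r^\dagger=a_{-r}$, which is positive definite. The vacuum is $\vac$. The degree operator is $N$, and $a_{-r}$ has degree $r$. On tensor products $N_j$ is the degree in the factor $j$ and $N$ is the total degree.

Let $R(u)$ be the Fock $R$-matrix, normalized to fix $\vac\otimes\vac$. Let $P$ be the permutation and $\Rc(u)=PR(u)$. We will see that $\Rc(1)=1$ and that
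\[
H_{1,2}:=\Rc'(1)
\]
is self-adjoint and non-negative. Following \cite{GdG} we call the resulting chain the FJMM model. Its open and periodic Hamiltonians on $F^{\otimes L}$ are
\[
H_L=\sum_{j=1}^{L-1}H_{j,j+1},\qquad H_L^{\rm per}=H_L+H_{L,1}.
\]
For an inverse temperature $\beta>0$ and a fugacity $y=e^{-\mu}\in(0,1)$ we set
\[
Z_L(\beta,y)=\Tr\, y^Ne^{-\beta H_L},\qquad Z_L^{\rm per}(\beta,y)=\Tr\, y^Ne^{-\beta H^{\rm per}_L}.
\]
In particular $Z_1(y)=\prod_{k\geq1}(1-y^k)^{-1}$.

\subsection{The free energy}
We identify functions of $\theta\in\mathbb{R}/2\pi\mathbb{Z}$ with functions of $x=e^{i\theta}$, and $\int$ denotes the mean over this circle. For $k,l\geq1$ define
\begin{equation}\label{kernel}
E_k(\theta)=\frac{1-q^{2k}}{1-2q^k\cos\theta+q^{2k}},\qquad
G_{kl}(m)=\sum_{j=0}^{\min(k,l)-1}q^{|m|(k+l-1-2j)} .
\end{equation}
Let $K_{kl}$ be the operator which multiplies the $m$-th Fourier coefficient by $\nu_mG_{kl}(m)$.

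\begin{thm}\label{thm:main}
For all $\beta>0$ and $y=e^{-\mu}\in(0,1)$ the equations
\begin{equation}\label{TBA}
\ve_k=k\mu+\beta E_k+\sum_{l\geq1}K_{kl}\,\xi_l,\qquad \xi_k=-\log(1-e^{-\ve_k}),\qquad k\geq1,
\end{equation}
have exactly one solution in positive continuous functions $\xi_k$ with $\sum_k\max\xi_k<\infty$. For this solution
\begin{equation}\label{pressure}
p(\beta,y):=\lim_{L\to\infty}\frac{\log Z_L}{L}=\lim_{L\to\infty}\frac{\log Z^{\rm per}_L}{L}=\sum_{k\geq1}\int E_k\,\xi_k .
\end{equation}
The function $p$ is real analytic on $(0,\infty)\times(0,1)$, and
\begin{equation}\label{dilog}
\lim_{\mu\to0}\mu\,p(\beta,e^{-\mu})=\mathrm{Li}_2(e^{-\beta}).
\end{equation}
\end{thm}

The free energy per site is $-p/\beta$. By \eqref{dilog} and convexity, the density $-\partial_\mu p$ takes every positive value. So the theorem covers all densities, and the chain has neither a phase transition nor a condensate. Since $\mathrm{Li}_2(e^{-\beta})$ depends on $\beta$, formula \eqref{dilog} also shows that $H_{1,2}$ is unbounded.

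We treat only the sign of the coupling for which the Hamiltonian is non-negative. Our estimates do not apply to $-H_L$.

\subsection{Computation of the free energy using the $R$-matrix}
The proof has four steps.
\begin{enumerate}[label=\arabic*.]
\item We show that $R(u)$ is unitary for $|u|=1$ and is a contraction for $|u|\leq1$.
\item We consider the vacuum entry $\bA(u)$ of the monodromy matrix on the infinite chain. Its joint spectrum consists of Blaschke products. It follows that $(\bA^\dagger\bA)^M$, with $u$ close to $1$, approximates the Gibbs weight with an error that is linear in $N$.
\item The resulting vertex model has a column transfer matrix $\tau$, which acts on operators on $F^{\otimes M}$. We prove that $\tau$ is compact on a weighted space. We deduce that the growth rate $\Lambda(y)$ of the partition function is analytic on all of $[0,1)$.
\item We compute the Taylor series of $\Lambda(y)$ at $y=0$ from a $T$-system for modules built on plane partitions. It agrees with the Taylor series of a solution of equations of the form \eqref{TBA}. That solution is also analytic on $[0,1)$, so the two functions coincide.
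\end{enumerate}

\subsection{Relation to the six vertex model and to earlier work}
The blocks of $R(u)$ of degrees $0$ and $1$ are those of the six vertex model \cite{GdG}. Accordingly, \eqref{TBA} becomes Gaudin's system \cite{Gaudin} for the massive XXZ chain if $\nu_m$ is replaced by $q^m+q^{-m}$. In that language $E_k$ is the energy of a string of $k$ quanta. The essential difference here is that $\nu_0=0$: on average the strings do not exclude each other, and the density is unbounded. At $\beta=0$ the solution is $\ve_k=k\mu$, which gives back $\log Z_1$.

Equations of this type go back to Yang and Yang \cite{YY}; see \cite{Tak}. They were proved for the Bose gas in \cite{DLP}. The column, or quantum, transfer matrix is due to Suzuki \cite{Suz}, and it was justified for the XXZ chain at high temperature in \cite{GGKS}. The idea of passing from a $T$-system to integral equations by analyticity is taken from \cite{Klu,KSS,KNS}. Column transfer matrices as completely positive maps are familiar from \cite{FNW}. For bounded finite range interactions the analyticity of the free energy is Araki's theorem \cite{Araki}, which does not apply here. We know of no earlier treatment of the thermodynamics of the toroidal chain.

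\subsection{Outline}
Section~\ref{sec:alg} collects the facts about $\gt$ that we quote. Sections~\ref{sec:R}--\ref{sec:T} carry out the first three steps and derive the $T$-system. In Section~\ref{sec:TBA} we solve the integral equations and prove Theorem~\ref{thm:main}. Three self-contained calculations are placed in the appendices.

\section{The algebra $\gt$ and its Fock modules}\label{sec:alg}

\subsection{Fock representation}
We use the conventions of \cite{GdG}. The algebra has generators $e_n$, $f_n$, $h_r$ and a central element $q^c$. The second central element acts as $1$ in all our modules. For $r>0$ the coproduct is
\begin{equation}\label{cop}
\begin{aligned}
\Delta e_n&=\sum_{j\geq0}e_{n-j}\otimes q^{cn}\psi^+_j+1\otimes e_n,&\qquad
\Delta h_r&=h_r\otimes1+q^{-cr}\otimes h_r,\\
\Delta f_n&=f_n\otimes1+\sum_{j\geq0}q^{cn}\psi^-_{-j}\otimes f_{n+j},&
\Delta h_{-r}&=h_{-r}\otimes q^{cr}+1\otimes h_{-r}.
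\end{aligned}
\end{equation}
We write $\Delta'$ for its opposite.

Put $s=(1-q_1)(1-q_3)$. The Fock module $V(x)$ is the space $F$ with $c=1$, with $h_{\pm r}$ acting by non-zero multiples of $a_{\pm r}$, and with
\begin{equation}\label{VO}
\begin{gathered}
e(z)=\frac{x}{s}\,e^{\sum q^{-r}a_{-r}z^r}e^{-\sum a_rz^{-r}},\qquad
f(z)=-\frac{1}{sq^2x}\,e^{-\sum a_{-r}z^r}e^{\sum q^ra_rz^{-r}},\\
\psi^\pm(z)=e^{\pm\sum(q^r-q^{-r})a_{\pm r}z^{\mp r}} .
\end{gathered}
\end{equation}
The sums run over $r\geq1$, and the index $n$ marks the coefficient of $z^{-n}$. We have $h_{-1}=a_{-1}/(qs)$, so that
\begin{equation}\label{h1}
[h_{-1},e_0]=e_{-1},\qquad \psi_1^+h_{-1}\vac=(q-q^{-1})\vac .
\end{equation}

By a \emph{module} we mean a graded subquotient $W$ of a given tensor product $V(x_1)\otimes\dots\otimes V(x_k)$, with the degree inherited from that product.

\subsection{Boxes and plane partitions}
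Let $\at$ be the subalgebra generated by the images of the $h_r$ under Miki's automorphism. It contains $e_0$ and acts on modules by commuting operators. Its joint eigenvalues, called $\ell$-weights, are recorded by elements $\sum n_w w$ of the group ring $\mathbb{Z}[\mathbb{C}^*]$: the $r$-th generator acts by a fixed non-zero multiple of $\sum n_ww^r$. We quote the following facts, translated to our conventions.

\begin{enumerate}[label=(\Roman*)]
\item \cite{FHHSY,FT} The Macdonald basis $\ket\lambda$ of $V(x)$ diagonalizes $\at$ with simple spectrum. Attach to the box $(i,j)$ of $\lambda$, $i,j\geq0$, the number $w=xq_1^iq_3^j$. The $\ell$-weight of $\ket\lambda$ is $x-(1-q_1)(1-q_3)\sum_{w\in\lambda}w$, and $e_0$ acts by $x/s-\sum_{w\in\lambda}w$. The operator $h_{-1}$ adds one box, in every possible way, with non-zero coefficients.

\item \cite{FJMM17} For each generator $g$ of $\at$, the element $\Delta g-g\otimes1-1\otimes g$ is a sum of terms that raise the degree in the first factor and lower it in the second.

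\item \cite{Miki,FJMM17} In a simple module the subspace of lowest degree is one-dimensional. Its $\ell$-weight determines the module up to a shift of degree.

\item \cite[Theorem 3.4]{FFJMM}, \cite{FJMM12} Let $W_k(x)$ be the simple subquotient of $\bigotimes_{l=0}^{k-1}V(xq^{1-k+2l})$ that contains the vacuum. It has a basis of $\at$-eigenvectors, with simple spectrum, labelled by the plane partitions with at most $k$ layers. The box $(i,j)$ of the layer $l=0,\dots,k-1$ is $w=xq^{1-k+2l}q_1^iq_3^j$.

\item \cite[Section 2]{GdG}, \cite{FJMM17} The universal $R$-matrix $\mathcal R$ acts on $W\otimes V(u)$ as a degree preserving series in $u^{-1}$, functorially in $W$. It satisfies $\mathcal R\Delta=\Delta'\mathcal R$, $(\Delta\otimes1)\mathcal R=\mathcal R_{1,3}\mathcal R_{2,3}$ and the Yang--Baxter equation.
\end{enumerate}

By (I) and (II), every $\ell$-weight of a module is $\sum x_i-(1-q_1)(1-q_3)\sum_{w\in S}w$ for a unique multiset $S$ of \emph{boxes}. We call $\sum x_i$ the \emph{vacuum weight}. Introduce variables $X_w$, put $X_S=\prod_{w\in S}X_w$, and let $\chi(W)$ be the sum of the $X_S$ over all $\ell$-weights of $W$, with multiplicities. This character is multiplicative in tensor products.

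Rescaling all spectral parameters only rescales $e(z)$ and $f(z)$. So $W_k(x)$, as a subquotient of $F^{\otimes k}$, does not depend on $x$.

\section{Unitarity of the $R$-matrix}\label{sec:R}

The operator $R(u/x)$ is the image of $\mathcal R$ on $V(x)\otimes V(u)$, divided by its eigenvalue on the vacuum. For a module $W$, let $L_W(u)$ be the operator on $W\otimes V(u)$ induced by $R_{1,0}(u/x_1)\cdots R_{k,0}(u/x_k)$. Here the auxiliary factor $V(u)$ has the label $0$. Put
\[
A_W(u)=\bra\vac_0\,L_W(u)\,\ket\vac_0,\qquad B_k(v)=\frac{q^k-v}{1-q^kv}.
\]

\subsection{The vacuum entry}
The next lemma is known in substance \cite{MO,FJMM17,GN}. We prove it to fix the conventions.

\begin{lem}\label{lem:A}
(a) Every matrix element of $L_W(u)$ in the factor $0$ is a finite sum of terms $YA_W(u)Y'$, where $Y,Y'$ are polynomials in the $h_{\pm r}$ that do not depend on the spectral parameters.

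(b) $A_W(u)$ commutes with $\at$. On the generalized eigenspace with boxes $S$ its only eigenvalue is $\prod_{w\in S}B_1(qu/w)$.

(c) For generic $u/x$, the operator $R(u/x)$ is the only degree preserving solution of $R\Delta=\Delta'R$ on $V(x)\otimes V(u)$ that fixes the vacuum.
\end{lem}

\begin{proof}
Write $L=L_W(u)$ and $A=A_W(u)$. By \eqref{cop},
\begin{equation}\label{rec}
\begin{aligned}
L(1\otimes h_{-r})&=(h_{-r}\otimes1+q^{kr}\otimes h_{-r})L-q^rL(h_{-r}\otimes1),\\
(1\otimes h_r)L&=L(h_r\otimes1+q^{-kr}\otimes h_r)-q^{-r}(h_r\otimes1)L .
\end{aligned}
\end{equation}
Induction on the degrees in the factor $0$ gives (a). Taking the vacuum entry of $L\Delta g=\Delta'g\,L$ and using (II), we find $[A,\at]=0$.

Let $W=V(x)$. Then $A$ is diagonal in the Macdonald basis, with eigenvalues $A_\lambda$. Put $C=\bra\vac_0L(1\otimes h_{-1})\ket\vac_0$. By \eqref{rec}, $C=h_{-1}A-qAh_{-1}$. The matrix element of $L\Delta e_0=\Delta'e_0\,L$ between the same two vectors is, by \eqref{h1} and (I),
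\[
Ce_0+(q-q^{-1})A[h_{-1},e_0]-uC=e_0C .
\]
Let $\lambda$ be obtained from $\lambda'$ by adding the box $w$. The $(\lambda,\lambda')$ entry of this equation gives
\[
(A_{\lambda'}-qA_\lambda)(w-u)+(q-q^{-1})wA_\lambda=0,\qquad\text{that is,}\qquad A_\lambda=B_1(qu/w)A_{\lambda'} .
\]
This proves (b) for $V(x)$. We used only the properties listed in (c), so (a) now gives (c).

On a tensor product, $A_W$ and $\at$ are triangular with respect to the degrees of the factors, since both move degree only towards factors with smaller labels. Their diagonal blocks are diagonal in the product of the Macdonald bases. This gives (b) for tensor products, and hence for their subquotients.
\end{proof}

\subsection{Symmetry and contraction}
On $F\otimes F$ introduce the two commuting Heisenberg algebras of \cite{GdG},
\[
b_{\pm r}=a_{\pm r}\otimes1+q^{-r}\otimes a_{\pm r},\qquad c_{\pm r}=q^{-r}a_{\pm r}\otimes1-1\otimes a_{\pm r}.
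\]
Let $T$ denote transposition, so that $a_r^T=a_{-r}$.

\begin{prop}\label{prop:R}
(a) In each degree $R(u)$ is rational, and it is regular at $\infty$ and for $|u|<q^{-2}$. Moreover $R(1)=P$ and $R(0)(v\otimes\vac)=q^Nv\otimes\vac$.

(b) $\Rc(u)$ commutes with all $b_{\pm r}$, is real for real $u$, and satisfies $\Rc(u)^T=\Rc(u)=\Rc(u^{-1})^{-1}$. In particular $R(u)^T=R(u^{-1})^{-1}$.

(c) $R(u)$ is unitary for $|u|=1$ and is a contraction for $|u|\leq1$. The operator $H_{1,2}$ is self-adjoint and non-negative, and it kills the vacuum.

(d) For $|u|<q^{-1}$ the operator $D(u)=\bra\vac_1R(u)\ket\vac_1$ has spectral radius less than $1$ in each positive degree.
\end{prop}

\begin{proof}
(a) The first claim follows from Lemma~\ref{lem:A}, because the boxes of $V(1)$ have $|w|\geq1$. The operator $A_{V(1)}(1)$ is the projection onto $\vac$. The permutation $P$ has the same vacuum entry and satisfies \eqref{rec}, so $R(1)=P$. Finally $A_{V(1)}(0)=q^N$ and $q^Nh_r=q^{-r}h_rq^N$. The second line of \eqref{rec} then shows that $\bra\lambda_0R(0)\ket\vac_0=0$ for $\lambda\neq\vac$.

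(b) By Lemma~\ref{lem:A}(c), $\Rc(u/x)$ is the unique homomorphism $V(x)\otimes V(u)\to V(u)\otimes V(x)$ that preserves the degree and the vacuum. Hence $\Rc(u)\Rc(u^{-1})\Rc(u)=\Rc(u)$. Since $\Rc(1)=1$, the operator $\Rc(u)$ is generically invertible in each degree, and so $\Rc(u)\Rc(u^{-1})=1$.

The $\Delta h_{\pm r}$ are multiples of the $b_{\pm r}$. So $\Rc$ commutes with the $b_{\pm r}$ and acts only on the Fock space of the $c_{\pm r}$. Put $\hat c_{\pm r}=c_{\pm r}/(q^r+q^{-r})$. Substitute \eqref{VO} in \eqref{cop}, as in \cite[Appendix C]{GdG}. Up to scalars symmetric in $x$ and $u$, each of $\Delta e(z)$ and $\Delta f(z)$ is a vertex operator in the $b_{\pm r}$ multiplied by
\[
\mathsf T_{x,u}(z)=x\,e^{\sum q^{-2r}\hat c_{-r}z^r}e^{-\sum q^{3r}\hat c_rz^{-r}}+u\,e^{-\sum\hat c_{-r}z^r}e^{\sum q^r\hat c_rz^{-r}} .
\]
So the remaining condition on $\Rc$ is $\Rc\,\mathsf T_{x,u}(z)=\mathsf T_{u,x}(z)\Rc$. It has real coefficients. It is also invariant under transposition, because $\mathsf T_{x,u}(z)^T=\mathsf T_{u,x}(q^3/z)$. Uniqueness gives the remaining claims.

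(c) By (b) we have $\Rc(u)^\dagger=\Rc(\bar u)=\Rc(u)^{-1}$ for $|u|=1$. By (a) and the maximum principle, $\|\Rc(u)\|\leq1$ for $|u|\leq1$. For real $u<1$ this says $\Rc(u)\leq1=\Rc(1)$, whence $H_{1,2}\geq0$. It kills the vacuum because every $\Rc(u)$ fixes the vacuum.

(d) By (b), $D(u)=A_{V(1)}(u)^T$. Now use Lemma~\ref{lem:A}(b) and the fact that $|B_1(v)|<1$ for $|v|<1$.
\end{proof}

The next estimate replaces the finite dimension of the local space. It expresses the fact that a large charge on an auxiliary line cannot cross an almost empty site.

\begin{lem}\label{lem:decay}
There are $\delta_0>0$ and $0<\kappa<1$ such that, for $|u|\leq1$, $0\leq\delta\leq\delta_0$ and all real $\sigma$,
\[
\bigl\|e^{(\sigma-\delta)N_1+\sigma N_2}\,R(u)\,e^{-(\sigma+\delta)N_1-(\sigma-\kappa\delta)N_2}\bigr\|\leq1 .
\]
\end{lem}

The proof is given in Appendix~\ref{app:decay}.

\section{The infinite chain}\label{sec:line}

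Let $\mathcal H=\bigoplus_n\mathcal H_n$ be the Hilbert space of the chain on $\mathbb{Z}$ with all but finitely many sites in the vacuum, graded by $N$. The operator $\bH=\sum_jH_{j,j+1}$ is bounded on each $\mathcal H_n$. Let $\Pi_L$ be the projection onto the states that are empty outside $\{1,\dots,L\}$.

Define the matrix element of $\bA(u)$ between two configurations as that of $\bra\vac_0\cdots R_{j,0}(u)R_{j+1,0}(u)\cdots\ket\vac_0$, with the product taken over any interval that supports both. The auxiliary line crosses the sites from right to left.

\begin{prop}\label{prop:line}
On $\mathcal H_n$ the operators $\bA(u)$ are bounded and holomorphic for $|u|<q^{-1}$. They generate a commutative $C^*$-algebra, which contains $\bH$. For every character $\alpha$ of this algebra there are $d\leq n$ points $z_i$ with $|z_i|\leq q$ such that, for $|u|\leq 1$,
\[
|\alpha(\bA(u))|=\prod_{i=1}^d\Bigl|\frac{z_i-u}{1-\bar z_iu}\Bigr|,\qquad \alpha(\bH)=\sum_{i=1}^d\frac{1-|z_i|^2}{|1-z_i|^2}.
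\]
\end{prop}

\begin{proof}
List the positions of the $n$ units of degree of the incoming and outgoing configurations as $j_1\leq\dots\leq j_n$ and $j'_1\leq\dots\leq j'_n$. The auxiliary line is non-empty on at least $\max_a|j_a-j'_a|$ links. At all sites, with at most $2n$ exceptions, it is acted on by $D(u)$. By Proposition~\ref{prop:R}(d) the matrix element decays exponentially in $\max_a|j_a-j'_a|$, locally uniformly in $u$. The Schur test gives boundedness and holomorphy.

The compressions of the $\bA(u)$ to a finite interval commute, by the Yang--Baxter equation. They converge strongly as the interval grows, so the $\bA(u)$ commute.

Let $|u|=1$, so that the monodromy matrix of an interval is unitary. At an empty site the auxiliary line either loses degree or is acted on by $D(u)$. Hence the norm of its non-vacuum component tends to $0$ as it crosses more and more empty sites, and $\bA(u)$ is an isometry. The same argument applies to $\bA(u)^\dagger$, so $\bA(u)$ is unitary. By analytic continuation,
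\[
\bA(u)^{-1}=\bA(1/\bar u)^\dagger,\qquad q<|u|<q^{-1}.
\]
Therefore the $\bA(u)$ commute with each other's adjoints.

Proposition~\ref{prop:R}(a) shows that $\bA(0)=q^N$ and that $\bA(1)$ is the shift. Differentiating one $R$-matrix at a time gives $\bA'(1)=\bA(1)\bH$.

The function $\alpha(\bA(u))$ is holomorphic near the closed unit disc and unimodular on its boundary. So it is a finite Blaschke product. It has no zeros with $q<|u|\leq1$, and its zeros satisfy $\prod|z_i|=q^n$. Hence $d\leq n$. Its logarithmic derivative at $u=1$ gives $\alpha(\bH)$.
\end{proof}

We draw two consequences. Put $C_0=(1+q)/(1-q)$. Then $\bH\leq C_0N$, and since all terms of $\bH$ are non-negative,
\begin{equation}\label{hbound}
0\leq H_{1,2}\leq C_0(N_1+N_2).
\end{equation}
Next, let $u_M\in(q,1)$ satisfy $-2M\log u_M=\beta+O(1/M)$ as $M\to\infty$. Taylor expansion gives
\begin{equation}\label{taylor}
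2M\log\Bigl|\frac{z-u_M}{1-\bar zu_M}\Bigr|=-\beta\,\frac{1-|z|^2}{|1-z|^2}+O(1/M)
\end{equation}
uniformly for $|z|\leq q$. So there is a constant $C$, independent of $n$ and $M$, such that for large $M$
\begin{equation}\label{sandwich}
e^{-\beta\bH-CN/M}\leq\bigl(\bA(u_M)^\dagger\bA(u_M)\bigr)^M\leq e^{-\beta\bH+CN/M}.
\end{equation}

\section{The quantum transfer matrix}\label{sec:QTM}

\subsection{The vertex model}
Fix $M\geq1$ and $u\in(q,1)$, and write $\bA=\bA(u)$. We study the partition function
\[
\Xi_L(y)=\Tr\,\Pi_L\,y^N(\bA^\dagger\bA)^M=\bigl\|\bA^My^{N/2}\Pi_L\bigr\|_{\rm HS}^2 .
\]
Let $\MV=F^{\otimes M}$ be the space of the $M$ auxiliary lines, and let $\Omega$ be the projection onto its vacuum. Put $R_\MV(u)=R_{1,0_M}(u)\cdots R_{1,0_1}(u)$, acting on $F\otimes\MV$. The quantum transfer matrix is the positive map
\[
\tau(\rho)=\Tr_F\bigl[R_\MV(u)\,(y^N\otimes\rho)\,R_\MV(u)^\dagger\bigr]
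\]
on operators $\rho$ on $\MV$ that commute with the degree $N_\MV$. Let $\tau_0$ be its value at $y=0$. The map $\tau-\tau_0$ is positive too.

In $\bA^M\Pi_L$ the auxiliary lines stay empty on the sites $j>L$, then cross the sites $L,\dots,1$, and finally unload onto the empty sites $j\leq0$. The last stage is a degree preserving contraction $J$ from $\MV$ to the space of the sites $j\leq0$. Hence
\begin{equation}\label{XiJ}
\Xi_L=\Tr\bigl(J^\dagger J\,\tau^L(\Omega)\bigr),\qquad \Tr(J^\dagger J\rho)=\lim_{n\to\infty}\Tr\bigl(\Omega\,\tau_0^n(\rho)\bigr).
\end{equation}

Let $\ME=\bigoplus_n\operatorname{End}\MV_n$. The coefficient of $y^k$ in $\tau$ raises the degree $n$ by at most $k$, so $\tau$ also acts on $\ME[[y]]$.

\begin{prop}\label{prop:QTM}
(a) The limit $\Lambda(y)=\lim_L\Xi_L(y)^{1/L}$ exists and is real analytic on $[0,1)$.

(b) Identify $\Lambda$ with its Taylor series at $0$. There is $\rho_*=\Omega+O(y)$ in $\ME[[y]]$ such that the solutions of $\tau\rho=\Lambda\rho$ in $\ME[[y]]$ are exactly the multiples of $\rho_*$.
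\end{prop}

\begin{proof}
\emph{Compactness.} Fix $y_1<1$ and choose $0<\delta\leq\delta_0$ with $y_1e^{4M\delta}<1$. Put $\sigma_i=(2M-2i+1)\delta$ and $\Psi=\sum_i\sigma_iN_{0_i}$. Apply Lemma~\ref{lem:decay} with $\sigma=\sigma_i$ to the factor $R_{1,0_i}$. The weights on the site cancel in pairs, and we obtain
\[
\bigl\|e^{\Psi}R_\MV(u)\,e^{-\Psi+\kappa\delta N_\MV}e^{-2M\delta N_1}\bigr\|\leq1 .
\]
Let $\MX$ be the Banach space of operators $\rho$ that commute with $N_\MV$, with the norm $\|e^\Psi\rho e^\Psi\|_1$. It consists of trace class operators and contains $\ME$ as a dense subspace. The last inequality gives
\[
\|\tau(\rho)\|_\MX\leq Z_1(|y|e^{4M\delta})\,\bigl\|e^{-\kappa\delta N_\MV}\rho\, e^{-\kappa\delta N_\MV}\bigr\|_\MX .
\]
The map $\rho\mapsto e^{-\kappa\delta N_\MV}\rho e^{-\kappa\delta N_\MV}$ is a norm limit of finite rank maps. So $\tau$ is compact on $\MX$, and it is holomorphic in $y$ for $|y|<y_1$.

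\emph{The growth rate.} Let $0\leq y<y_1$ and $\omega_L=\Tr(\Omega\,\tau^L\Omega)$. We have $\tau^L\Omega\geq\omega_L\Omega$, so the sequence $\omega_L$ is supermultiplicative. Also $1\leq\omega_L\leq Z_1(y)^L$. Thus $\Lambda:=\lim\omega_L^{1/L}$ exists and $\omega_L\leq\Lambda^L$. Clearly $\Xi_L\geq\omega_L$.

For the opposite bound, note that $(1-z\tau)^{-1}\Omega$ is meromorphic in $z\in\mathbb{C}$. Since $\Tr(\Omega\,\tau_0^n\tau^L\Omega)\leq\Lambda^{n+L}$, each functional $\Tr(\Omega\,\tau_0^n\,\cdot\,)$ annihilates its principal parts at all poles with $|z|<1/\Lambda$. By \eqref{XiJ} the functional $\Tr(J^\dagger J\,\cdot\,)$ does so too. Hence $\sum\Xi_Lz^L$ converges for $|z|<1/\Lambda$, and $\Xi_L^{1/L}\to\Lambda$.

\emph{Analyticity.} We use a renewal argument. The map $Q\rho=\rho-\Tr(\Omega\rho)\Omega$ is positive on $\MX$. Put
\[
U(z,y)=z\Tr\bigl(\Omega\,\tau(1-zQ\tau)^{-1}\Omega\bigr)=\sum_{L\geq1}U_L(y)z^L,\qquad\text{so that}\qquad\sum_{L\geq0}\omega_Lz^L=\frac1{1-U}.
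\]
The series $U$ has non-negative coefficients in $z$ and $y$, and $U_1\geq1$. Let $r(y)$ be its radius of convergence in $z$. As $U$ is meromorphic in $z$, Pringsheim's theorem shows that $U\to\infty$ when $z\uparrow r(y)$. So $1/\Lambda(y)$ is the unique root of $U=1$ in $(0,r(y))$.

It remains to show that $U$ converges in a neighbourhood of $(1/\Lambda(y),y)$. Then $\partial_zU>0$ and the implicit function theorem give analyticity. For $y>0$, the function $-\log r=\limsup L^{-1}\log U_L$ is convex in $\log y$ and locally bounded above. So it is continuous or identically $-\infty$, which suffices.

At $y=0$ we have $\Lambda=1$, and it suffices to show that $Q\tau_0$ has spectral radius less than $1$. This operator is compact, it kills $\Omega$, and it preserves the filtration of $\ME$ by degree. So its non-zero eigenvalues are those on the graded pieces of positive degree. There it acts by $\rho\mapsto D_\MV\rho D_\MV^\dagger$, where $D_\MV=\bra\vac_1R_\MV(u)\ket\vac_1$ is block triangular with diagonal part $D(u)^{\otimes M}$. Proposition~\ref{prop:R}(d) completes the proof of (a).

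The same argument shows that $1-Q\tau_0$ is invertible on $\ME$. Put $\rho_*=(1-\Lambda^{-1}Q\tau)^{-1}\Omega\in\ME[[y]]$. The equation $U(1/\Lambda,y)=1$ says that $\tau\rho_*=\Lambda\rho_*$. If $\tau\rho=\Lambda\rho$, then $(1-\Lambda^{-1}Q\tau)\rho=\Tr(\Omega\rho)\Omega$, so $\rho=\Tr(\Omega\rho)\rho_*$. This proves (b).
\end{proof}

\subsection{The Trotter limit}

\begin{prop}\label{prop:trotter}
The two limits in \eqref{pressure} exist and are equal. If $\Lambda_M$ is the growth rate for $M$ lines with $u=u_M$, then $\log\Lambda_M(y)\to p(\beta,y)$ as $M\to\infty$.
\end{prop}

\begin{proof}
Since $H_{1,2}\geq0$, we have $1\leq Z_{L+L'}\leq Z_LZ_{L'}$. So $p=\lim L^{-1}\log Z_L$ exists. It is convex in $\mu$, and hence continuous in $y$.

Let $\langle\cdot\rangle$ denote the Gibbs state of the open chain, and let $0<\delta<\mu$. By the Peierls--Bogoliubov inequality and $H_{1,2}\geq0$,
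\[
Z_L\,e^{\delta\langle N_1\rangle}\leq\Tr e^{-\beta H_L-\mu N+\delta N_1}\leq Z_1(ye^\delta)Z_{L-1}.
\]
Thus $\langle N_1\rangle=o(L)$, and in the same way $\langle N_L\rangle=o(L)$.

By \eqref{hbound}, both $H_L^{\rm per}$ and $\Pi_L\bH\Pi_L$ are at most $H_L+C_0(N_1+N_L)$. Jensen's inequality in a joint eigenbasis of $H_L$ and $N$ now gives
\[
Z_L^{\rm per}\geq e^{-o(L)}Z_L,\qquad \Tr\,\Pi_Ly^Ne^{-\beta\bH}\geq e^{-o(L)}Z_L .
\]
As $Z_L^{\rm per}\leq Z_L$, the two limits agree. With \eqref{sandwich} we also obtain
\[
\log\Lambda_M(y)\geq p(\beta,ye^{-C/M}).
\]

For the upper bound take $M$ so large that $\mu'=\mu-C/M>0$. Put $\mathcal G=\beta\bH+\mu'N$ and $Y=\bA^My^N\Pi_L(\bA^\dagger)^M$. Then $\Tr Y=\Xi_L$, and $Y\leq e^{-\mathcal G}$ by \eqref{sandwich}. Operator monotonicity of the logarithm, applied on each $\mathcal H_n$, gives $\Tr Y\log Y\leq-\Tr Y\mathcal G$. For the state $\varrho=Y/\Xi_L$, with entropy $\mathsf S(\varrho)$, this reads
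\[
\log\Xi_L\leq\mathsf S(\varrho)-\Tr\varrho\,\mathcal G .
\]
The state $\varrho$ is supported on $J(\MV)\otimes F^{\otimes L}$, and $\mathcal G\geq\beta H_L+\mu'N$. We apply subadditivity of the entropy, and then the Gibbs variational principle in each of the two factors. The graded dimension of $J(\MV)$ is at most that of $\MV$, so
\[
\log\Xi_L\leq M\log Z_1(e^{-\mu'})+\log Z_L(\beta,e^{-\mu'}).
\]
Hence $\log\Lambda_M(y)\leq p(\beta,ye^{C/M})$. The claim follows from the continuity of $p$.
\end{proof}

\section{The $T$-system}\label{sec:T}

In this section $y$ is a formal variable. Let $\Gamma=q^{\mathbb{Z}}t^{\mathbb{Z}}$. We fix $M$ and $u\in(q,1)$ with $u^2\notin\Gamma$. The spectral parameters of all modules are taken outside the countable set $u\Gamma\cup u^{-1}\Gamma$.

\subsection{Commuting quantum transfer matrices}
For a module $W$, put $L_{W,\MV}=L_{W,0_M}\cdots L_{W,0_1}$ and define an operator on $\ME[[y]]$ by
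\[
\tau_W(\rho)=\Tr_W\bigl[L_{W,\MV}(u)\,(y^N\otimes\rho)\,L_{W,\MV}(u^{-1})^{-1}\bigr].
\]
By Proposition~\ref{prop:R}(b) we have $\tau_{V(1)}=\tau$. The definition shows that $\tau_{W\otimes W'}=\tau_W\tau_{W'}$, and that $\tau_W$ is additive in short exact sequences. For a multiset of boxes $S$ put
\[
\phi(S)=\prod_{w\in S}y\left(\frac{B_1(qu/w)}{B_1(q/(uw))}\right)^M .
\]

\begin{lem}\label{lem:K0}
Let $W$ and $W'$ have the same vacuum weight. Let the vacuum weight of $W''$ be obtained from it by adding the boxes $S_0$. If $\chi(W)=\chi(W')+X_{S_0}\chi(W'')$, then $\tau_W=\tau_{W'}+\phi(S_0)\tau_{W''}$. The case $W''=0$ is allowed.
\end{lem}

\begin{proof}
For each $n$, a module has a finite filtration whose quotients are simple or live in degrees greater than $n$. Quotients of the second kind contribute $O(y^{n+1})$ to $\tau_W$.

Consider a simple quotient whose lowest vector $v$ has the boxes $S$, and hence degree $|S|$. By (V), the operator induced on it by $L_W(u)$ is a scalar multiple of the image of $\mathcal R$. By Lemma~\ref{lem:A}(b), it multiplies $v\otimes\vac$ by $\prod_{w\in S}B_1(qu/w)$. So the contribution of this quotient is $\phi(S)$ times an operator that, by (III), depends only on the $\ell$-weight of $v$.

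By induction on the degree, the character determines the multiplicities of the simple quotients. The lemma follows because $\phi$ is multiplicative.
\end{proof}

Applied to $W\otimes W'$ and $W'\otimes W$, the lemma shows that all $\tau_W$ commute. By Proposition~\ref{prop:QTM}(b), $\rho_*$ is a common eigenvector. Define $T_k(x)=1+O(y)$ by
\[
\tau_{W_k(x)}\rho_*=T_k(x)\rho_*,\qquad T_0=1 .
\]
Then $T_1(1)=\Lambda$. The coefficients of $T_k(x)$ in $y$ are rational functions of $x$. They are finite at $0$ and $\infty$, by Proposition~\ref{prop:R}(a,b).

\subsection{Functional relation and analyticity}
Write $\chi_k(x)=\chi(W_k(x))$ and $\chi_0=1$.

\begin{lem}\label{lem:kuo}
Let $S_0=\{xq^{2-k},xq^{4-k},\dots,xq^k\}$. Then
\[
\chi_k(qx)\chi_k(x/q)=\chi_{k+1}(x)\chi_{k-1}(x)+X_{S_0}\,\chi_k(tx)\chi_k(x/t).
\]
\end{lem}

This is a weighted form of the condensation identity for plane partitions \cite{Kuo,KNS}. The proof is given in Appendix~\ref{app:kuo}.

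\begin{prop}\label{prop:T}
Put $\varphi_k(x)=\bigl(B_k(u/x)B_k(ux)\bigr)^M$. Then for $k\geq1$
\begin{equation}\label{Tsys}
T_k(qx)T_k(x/q)=T_{k+1}(x)T_{k-1}(x)+y^k\varphi_k(x)\,T_k(tx)T_k(x/t).
\end{equation}
We have $T_k(x)=T_k(1/x)$ and $T_{k+1}(\infty)/T_k(\infty)=1+O(y^{k+1})$. The coefficients of $T_k(x)$ have no poles in the annulus $q^{k+1}\leq|x|\leq q^{-k-1}$.
\end{prop}

\begin{proof}
A column of boxes $w,wq^2,\dots,wq^{2m-2}$ contributes a telescoping product
\begin{equation}\label{tele}
\prod_{l=0}^{m-1}B_1(q^{1-2l}u/w)=B_m(q^{2-m}u/w).
\end{equation}
Since $B_k(1/v)=1/B_k(v)$, this gives $\phi(S_0)=y^k\varphi_k(x)$.

Write $[k]=q^{1-k}+q^{3-k}+\dots+q^{k-1}$ in the group ring. Both $W_k(qx)\otimes W_k(x/q)$ and $W_{k+1}(x)\otimes W_{k-1}(x)$ have the vacuum weight $x[k](q+q^{-1})$. Adding the boxes $S_0$ gives
\[
x[k]\bigl(q+q^{-1}-q(1-q_1)(1-q_3)\bigr)=x[k](t+t^{-1}),
\]
which is the vacuum weight of $W_k(tx)\otimes W_k(x/t)$. Lemmas~\ref{lem:K0} and~\ref{lem:kuo} now give \eqref{Tsys}.

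By Proposition~\ref{prop:R}(b),
\[
\tau_{V(x)}(\rho)=\Tr_F\bigl[R_\MV(u/x)(y^N\otimes\rho)R_\MV(ux)^T\bigr].
\]
So $\tau_{V(x)}(\rho)^T=\tau_{V(1/x)}(\rho^T)$. At $x=1$ this shows that $\rho_*^T$ is a multiple of $\rho_*$. Hence $T_1(x)=T_1(1/x)$, and \eqref{Tsys} extends the symmetry to all $k$.

At $x=\infty$ the operator $y^N\otimes\rho_*$ is conjugated by $R_\MV(0)$. Taking the trace over $\MV$ gives $T_1(\infty)=Z_1(y)$. Since $\varphi_k(\infty)=1$, equation \eqref{Tsys} yields
\[
T_{k+1}(\infty)/T_k(\infty)=Z_1(y)\prod_{j\leq k}(1-y^j)=1+O(y^{k+1}).
\]

It remains to locate the poles. By (IV) and Lemma~\ref{lem:A}(b), the operator $A_{W_k(x)}(u)$ is diagonal in a basis that does not depend on $x$. Each eigenvalue is a product of factors \eqref{tele}, one for each column of the plane partition, with $w=xq^{1-k}q_1^iq_3^j$. The only pole of such a factor is at $w=q^2u$. By Lemma~\ref{lem:A}(a), all poles of $L_{W_k(x)}(u)$ therefore lie in $u\Gamma$ and satisfy $|x|\leq uq^{k+1}$.

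The poles of $L_{W_k(x)}(u^{-1})^{-1}$ lie in $u^{-1}\Gamma$, since $R(1/v)^{-1}=R(v)^T$. The sets $u\Gamma$ and $u^{-1}\Gamma$ are disjoint. If $T_k$ has a pole at $x\in u^{-1}\Gamma$, then by symmetry it has a pole at $1/x\in u\Gamma$. This forces $|1/x|\leq uq^{k+1}$.
\end{proof}

\section{The thermodynamic Bethe ansatz equations}\label{sec:TBA}

\subsection{Existence, uniqueness and analyticity}
Write $(K\xi)_k=\sum_lK_{kl}\xi_l$, $\Kt=1-K$ and $\langle\xi,\xi'\rangle=\sum_k\int\xi_k\xi'_k$. We need two properties of $K$.

First, \eqref{kernel} exhibits $G(m)$ as the Gram matrix of the vectors $\bigl(1_{k>j}\,q^{|m|(k-j-1/2)}\bigr)_{j\geq0}$. Since $\nu_m\geq0$, we have $\langle\xi,K\xi\rangle\geq0$.

Second, for $m>0$,
\[
\nu_mG_{kl}(m)=\frac{(1-q_1^{-m})(1-q_3^{-m})}{1-q^{2m}}\bigl(q^{m|k-l|}-q^{m(k+l)}\bigr).
\]
So the Fourier multipliers of $\Kt_{kl}$ decay exponentially in $m$, uniformly in $k$ and $l$. Hence the $\Kt_{kl}$ are convolutions with smooth kernels, which are bounded together with their derivatives uniformly in $k$ and $l$.

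Let $\varphi=(\varphi_k)_{k\geq1}$ be continuous functions on the circle with $0<\varphi_k\leq1$. Let $\mathcal B$ be the space of sequences of real continuous functions with the norm $\sum_k\max|\xi_k|$. Consider in $\mathcal B$ the equation
\begin{equation}\label{TBA2}
\xi_k=\log\bigl(1+y^k\varphi_k\,e^{(\Kt\xi)_k}\bigr),\qquad k\geq1 .
\end{equation}
For $y>0$ its solutions are positive. Put $\ve(\xi)=-\log(1-e^{-\xi})$, which is a decreasing involution of $(0,\infty)$. Then \eqref{TBA2} is equivalent to
\begin{equation}\label{TBA3}
\ve(\xi_k)=g_k+(K\xi)_k,\qquad g_k=k\mu-\log\varphi_k .
\end{equation}
For $\varphi_k=e^{-\beta E_k}$ this is \eqref{TBA}.

\begin{prop}\label{prop:TBA}
For $0\leq y<1$, equation \eqref{TBA2} has exactly one solution in $\mathcal B$. The solution is real analytic in $y$ and $\varphi$, where $\varphi$ is measured in the norm $\sup_k\max|\varphi_k|$.
\end{prop}

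\begin{proof}
At $y=0$ the solution is $\xi=0$. For $y>0$, two solutions satisfy
\[
\langle\xi-\xi',\ve(\xi)-\ve(\xi')\rangle=\langle\xi-\xi',K(\xi-\xi')\rangle\geq0 .
\]
Since $\ve$ is strictly decreasing, they coincide.

At a solution, the derivative of the right hand side of \eqref{TBA2} is $v\mapsto\eta\,\Kt v$, where $\eta_k=1-e^{-\xi_k}\in[0,1)$. This operator is compact on $\mathcal B$, because $\eta\in\mathcal B$ and $\Kt$ is smoothing. Suppose that $v=\eta\psi$ with $\psi=\Kt v$. Then
\[
\sum_k\int\eta_k(1-\eta_k)\psi_k^2=\langle v,\psi\rangle-\langle v,v\rangle=-\langle v,Kv\rangle\leq0,
\]
so $v=0$. By the Fredholm alternative and the implicit function theorem, every solution extends analytically to nearby $(y,\varphi)$.

We now bound the solution. By \eqref{TBA3}, $\langle\xi,\ve(\xi)\rangle\geq\mu\sum_kk\int\xi_k$. Writing $\ve=\ve(\xi)$, we have $\xi\ve\leq\ve/(e^{\ve}-1)\leq e^{-\ve/2}$. Treating the cases $\ve\leq\mu k/2$ and $\ve>\mu k/2$ separately gives $\xi\ve\leq\mu k\xi/2+e^{-\mu k/4}$. Hence
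\begin{equation}\label{apriori}
\sum_kk\int\xi_k\leq\frac2\mu\sum_ke^{-\mu k/4}\leq\frac8{\mu^2}.
\end{equation}
So for $y\leq y_1<1$ the functions $(\Kt\xi)_k$ and their derivatives are uniformly bounded. By \eqref{TBA2} and the Arzel\`a--Ascoli theorem, the solutions with fixed $\varphi$ and $y\leq y_1$ form a precompact subset of $\mathcal B$. Therefore the set of $y\in[0,1)$ that admit a solution is closed. It is also open and contains $0$.
\end{proof}

We write $\mathcal P(y,\varphi)=\sum_k\int E_k\xi_k$ for this solution. It is real analytic as well.

\subsection{The partition function of the vertex model}

\begin{thm}\label{thm:vertex}
Let $M\geq1$ and $u\in(q,1)$ with $u^2\notin\Gamma$. Put $\varphi_k(\theta)=|B_k(ue^{i\theta})|^{2M}$. Then for all $0\leq y<1$
\[
\lim_{L\to\infty}\frac1L\log\Tr\,\Pi_L\,y^N\bigl(\bA(u)^\dagger\bA(u)\bigr)^M=\mathcal P(y,\varphi).
\]
\end{thm}

\begin{proof}
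By Propositions~\ref{prop:QTM} and~\ref{prop:TBA}, both sides are real analytic on $[0,1)$. So it suffices to compare their Taylor series. The functions $\varphi_k$ are the restrictions to $|x|=1$ of those in Proposition~\ref{prop:T}.

Put $\ell_k=\log T_k$ and
\[
\xi_k(x)=\ell_k(qx)+\ell_k(x/q)-\ell_{k+1}(x)-\ell_{k-1}(x).
\]
Equation \eqref{Tsys} becomes
\begin{equation}\label{logT}
1-e^{-\xi_k(x)}=y^k\varphi_k(x)\exp\bigl(\ell_k(tx)+\ell_k(x/t)-\ell_k(qx)-\ell_k(x/q)\bigr).
\end{equation}
In particular $\xi_k=O(y^k)$. Denote Fourier coefficients on $|x|=1$ by a hat. The shifts by $q^{\pm1}$ and $t^{\pm1}$ stay inside the annuli of Proposition~\ref{prop:T}. So for $r_k(x)=\ell_{k+1}(x)-\ell_k(qx)$ we have
\begin{equation}\label{rk}
\hat\xi_k(m)=q^{-m}\hat r_{k-1}(m)-\hat r_k(m).
\end{equation}

Fix $n$, and in this paragraph consider only coefficients of $y^n$. Let $r_k^+(x)=\sum_{m\geq0}\hat r_k(m)x^m$. Since $\xi_k=0$ for $k>n$, equation \eqref{rk} gives $r_k^+(x)=r_n^+(q^{n-k}x)$ for $k\geq n$. The function $r_k$ has no poles with $1\leq|x|\leq q^{-k-2}$. Letting $k\to\infty$, we see that $r_n^+$ is entire. On the other hand $r_n^+$ is rational, and its value at $\infty$ is $r_n(\infty)$, which is $0$ by Proposition~\ref{prop:T}. Hence $r_k^+=0$ for all $k\geq n$.

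For $m\geq0$ we can now solve \eqref{rk} downwards, and then recover $\ell_k$ from $\ell_0=0$:
\[
\hat r_j(m)=\sum_{l>j}q^{m(l-j)}\hat\xi_l(m),\qquad
\hat\ell_k(m)=\sum_{j=0}^{k-1}q^{m(k-1-j)}\hat r_j(m)=\sum_lG_{kl}(m)\hat\xi_l(m).
\]
By the symmetry $x\mapsto1/x$, the last formula holds for $m<0$ too.

The exponent in \eqref{logT} is therefore $-(K\xi)_k$, and so $\xi$ is a formal solution of \eqref{TBA2}. That equation determines a formal solution order by order in $y$. Hence $\xi$ is the Taylor series of the solution in Proposition~\ref{prop:TBA}. Finally $G_{1l}(m)=q^{l|m|}=\hat E_l(m)$, so that
\[
\log\Lambda=\ell_1(1)=\sum_l\sum_m\hat E_l(m)\hat\xi_l(m)=\mathcal P(y,\varphi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Existence and uniqueness follow from Proposition~\ref{prop:TBA}. Since $\Gamma$ is countable, we can choose the numbers $u_M$ of Section~\ref{sec:line} with $u_M^2\notin\Gamma$. By \eqref{taylor} with $z=q^ke^{-i\theta}$, the weights $|B_k(u_Me^{i\theta})|^{2M}$ converge to $e^{-\beta E_k(\theta)}$ uniformly in $k$ and $\theta$. Proposition~\ref{prop:trotter}, Theorem~\ref{thm:vertex} and the continuity of $\mathcal P$ give
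\[
p(\beta,y)=\lim_{M\to\infty}\log\Lambda_M(y)=\mathcal P\bigl(y,(e^{-\beta E_k})_{k\geq1}\bigr).
\]
This is \eqref{pressure}. The $E_k$ are uniformly bounded, so the right hand side is real analytic in $(\beta,y)$. Formula \eqref{dilog} is proved in Appendix~\ref{app:dilog}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

Let $N_b$ be the degree in the operators $b_{-r}$. It commutes with $\Rc(u)$. So for $0<\zeta<1$,
\[
\zeta^{N_1}R(u)\zeta^{N_1}=P\,\bigl(\zeta^{N_2}q^{-N_b/2}\bigr)\,\Rc(u)\,\bigl(q^{N_b/2}\zeta^{N_1}\bigr).
\]
Each bracket is the second quantization of a family of $2\times2$ matrices, one for each mode $r$. In the orthonormal basis given by the two tensor factors, $b_{-r}$ points in the direction $(q^r,1)$. Put
\[
\gamma_r=\frac{1+q^r}{1+q^{2r}},\qquad \gamma_r'=\gamma_r+(\zeta^2/q)^r .
\]
The squared Hilbert--Schmidt norm of the $r$-th matrix is at most $\gamma'_r$ for the left bracket, and at most $q^r\gamma'_r$ for the right bracket. Since $\Rc(u)$ is a contraction, in degree $n$ we obtain
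\[
\|\zeta^{N_1}R(u)\zeta^{N_1}\|\leq\gamma^n,\qquad \gamma=q^{1/2}\sup_r(\gamma_r')^{1/r}.
\]

We have $q^{r/2}\gamma_r=(q^{r/2}+q^{-r/2})/(q^r+q^{-r})<1$, and $\gamma_r^{1/r}\to1$. Hence $q^{1/2}\sup_r\gamma_r^{1/r}<1$. As $\gamma_r\geq1$, we also have $(\gamma_r')^{1/r}\leq\gamma_r^{1/r}(1+\zeta^2/q)$. So we can fix a small $\zeta$ with $\zeta<\gamma<1$.

In degree $n$, the function $\gamma^{-zn}\zeta^{zN_1}R(u)\zeta^{zN_1}$ has norm at most $1$ on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$. By the three lines theorem the same holds for $0\leq z\leq1$. With $\delta_0=-\log\zeta$ and $\kappa=\log\gamma/\log\zeta$ this says that
\[
\|e^{-\delta N_1}R(u)e^{-\delta N_1}e^{\kappa\delta N}\|\leq1,\qquad0\leq\delta\leq\delta_0 .
\]
Conjugation by $e^{\sigma N}$ does not change this operator. Multiplying on the right by the contraction $e^{-\kappa\delta N_1}$ gives the lemma.

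\section{Proof of Lemma~\ref{lem:kuo}}\label{app:kuo}

Write $X(a,m)$ for the variable $X_w$ with $w=xt^aq^{m+1}$. Let $n$ and $n'$ be integers of equal parity. Consider the paths $\pi:\mathbb{Z}\to\mathbb{Z}$ with steps $\pm1$ such that $\pi(a)=n+a$ for $a\ll0$ and $\pi(a)=n'-a$ for $a\gg0$. Put $\pi^0(a)=n+a$ for $a<0$ and $\pi^0(a)=n'-a$ for $a\geq0$. Then $\pi\leq\pi^0$.

Give $\pi$ the weight $\prod X(a,m)$, taken over all $(a,m)$ with $\pi(a)<m<\pi^0(a)$ and $m-\pi(a)$ odd. Let $\mathcal Z(n,n')$ be the sum of these weights. The weight of $\pi$ can be written as $\prod_a v(a,\pi(a))/v(a,\pi^0(a))$, where $v(a,m-1)/v(a,m+1)=X(a,m)$. The denominator is a function of $n$ times a function of $n'$. So the Lindstr\"om--Gessel--Viennot lemma applies, in each total degree in the variables $X$.

Take a plane partition with at most $k$ layers. Suppose that its layer $l$ has $d_a$ boxes with $j-i=a$. Assign to this layer the path $\pi(a)=n_l-|a|-2d_a$, where $n_l=1-k+2l$. By (IV), the weight of this path is the product of the variables of the boxes of the layer. The layers are nested exactly when the paths do not meet. Hence
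\[
\chi_k(x)=\det\bigl(\mathcal Z(n_l,n_{l'})\bigr)_{0\leq l,l'<k}.
\]

Now take the matrix $\mathcal Z(n,n')$ with $n,n'\in\{-k,2-k,\dots,k\}$. Its determinant is $\chi_{k+1}(x)$, and its central minor is $\chi_{k-1}(x)$. Its two principal minors obtained by deleting the last or the first index are $\chi_k(x/q)$ and $\chi_k(qx)$.

Deleting the last row and the first column leaves non-intersecting paths of type $(n,n+2)$, for $n=-k,2-k,\dots,k-2$. The highest such path has its apex at $(1,n+1)$ and has weight $X(0,n+1)$. So this minor is $X_{S_0}\chi_k(tx)$. Deleting the first row and the last column leaves paths of type $(n+2,n)$. The highest of these has its apex at $(-1,n+1)$ and has weight $1$. So this minor is $\chi_k(x/t)$. The lemma is the Desnanot--Jacobi identity for these six determinants.

\section{The limit of high density}\label{app:dilog}

We prove \eqref{dilog}. Fix $\beta>0$. Constants in this appendix depend only on $\beta$ and $q$. We have $g_k=k\mu+\beta E_k\geq\beta/C_0$ and $E_k=1+O(q^k)$. Put
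\[
\bar\xi_k=\ve(k\mu+\beta),\qquad \xi^0_k(\theta)=\ve(g_k(\theta)).
\]
These quantities are bounded, and they differ by $O(q^k)$. Since $K$ kills constant functions, \eqref{TBA3} gives
\[
\sum_k\int(\xi_k-\bar\xi_k)\bigl(\ve(\xi_k)-\ve(\xi^0_k)\bigr)=\langle\xi-\bar\xi,K(\xi-\bar\xi)\rangle\geq0 .
\]

Let $d_k(\theta)$ be the distance from $\xi_k$ to the interval with endpoints $\bar\xi_k$ and $\xi_k^0$. Where $d_k=0$, the integrand is $O(q^{2k})$. Elsewhere it is at most $-c\,d_k\min(d_k,1)$ with a constant $c>0$, because $-\ve'$ is bounded below on bounded intervals. Therefore
\[
\sum_k\int d_k\min(d_k,1)=O(1).
\]
In particular $\int\xi_k=O(1)$ for every $k$, so that $p=\sum_k\int\xi_k+O(1)$.

Fix $A\geq1$. By the Cauchy--Schwarz inequality and by \eqref{apriori},
\[
\sum_{k\leq A/\mu}\int|\xi_k-\bar\xi_k|=O\bigl(1+\sqrt{A/\mu}\bigr),\qquad \sum_{k>A/\mu}\int\xi_k\leq\frac8{A\mu}.
\]
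Multiply by $\mu$, let $\mu\to0$, and then let $A\to\infty$. We obtain
\[
\lim_{\mu\to0}\mu p=-\int_0^\infty\log(1-e^{-z-\beta})\,dz=\mathrm{Li}_2(e^{-\beta}).
\]

\end{document}
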